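\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bbm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbbm 1}
\newcommand{\W}{\mathbf W}
\newcommand{\V}{\mathbf V}
\newcommand{\X}{\mathbf X}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{A presentation of the annular algebra of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

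\begin{abstract}
We give a short proof of the Ghosh--Jones--Reddy decomposition of the annular representation category of a free product, by presenting the annular algebra with generators and relations.
\end{abstract}

\maketitle

\section{Introduction}

A rigid C*-tensor category $\cC$ behaves in many ways like a discrete group. The part of the unitary representations is played by the \emph{annular representations}, that is, the representations of Ocneanu's tube algebra $\cA\cC$ (\cite{O,GJ}). They include the admissible representations of the fusion algebra, which Popa and Vaes used to study approximation and rigidity properties (\cite{PV}). By \cite{PSV}, they also describe the Drinfeld center of the ind-completion of $\cC$ considered in \cite{NY}.

In a free product of groups, conjugacy classes and centralizers can be read off from the factors. Ghosh, Jones and Reddy proved the corresponding result for a free product of categories. Its statement needs some notation. Let $C^*_u(\cC)$ be the completion of the fusion algebra in its admissible representations. Let $\Rep_+(\cA\cC)$ be the category of annular representations on which the fusion algebra acts by zero. Write $\W$ for the set of alternating words in the non-unit simple objects of $\cC$ and $\cD$ which have positive even length and begin in $\cC$. Write $\W_0$ for the quotient of $\W$ by the relation $uv\sim vu$.

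\begin{thm}[{\cite[Theorem 1.1]{GJR}}]\label{main}
For any two rigid C*-tensor categories $\cC$ and $\cD$ there is an equivalence of W*-categories
\[
\Rep(\cA(\cC*\cD))\cong \Rep(C^*_u(\cC)*C^*_u(\cD))\oplus \Rep_+(\cA\cC)\oplus \Rep_+(\cA\cD)\oplus \Rep(\Z)^{\oplus \W_0}.
\]
\end{thm}

The only earlier proof we know is the original one. It first shrinks the set of weights by constructing induced representations, which requires a positivity argument. Six lemmas then analyze the remaining morphism spaces, by cases on the word that winds around the annulus. The summands are identified separately: the copies of $\Z$ through periodicity of commuting words, the first summand through a second positivity argument, and the middle two by computing a quotient algebra.

We obtain all four summands from one algebraic statement (Proposition \ref{pres}):
\begin{quote}
\emph{On cyclically reduced words, the annular category of $\cC*\cD$ is freely generated by $\cA\cC$, $\cA\cD$ and the unitaries that rotate an even word by one letter.}
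\end{quote}
To prove it, we factor an annular morphism into steps in which a single letter winds around the annulus. These steps are computed by one application of the fusion rules. The same computation shows, by ping-pong, that a sequence of steps which leaves the cyclically reduced words never returns. A representation is then just an independent choice of representations of the generators. So there is no positivity to verify, no quotient to compute and no equation in words to solve.

The idea of using rotations to pass to cyclically reduced words comes from \cite{GJR}, as does that of splitting off the part of a representation generated in weight $\one$. We prove the forms of both that we need. Ping-pong and normal forms are classical tools for free products of groups, and our model is the conjugacy theorem for such groups (\cite[Chapter IV]{LS}). The shortening of odd words in Lemma \ref{restrict} has a counterpart for cocenters of free products of algebras (see \cite[Section 2]{S}).

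Section 2 fixes notation and collects standard facts. In Section 3 we establish the presentation, and in Section 4 we read Theorem \ref{main} off from it. Section 5 illustrates the argument with groups.

\section{Preliminaries}

\subsection{C*-tensor categories}

Our reference is \cite[Chapter 2]{NT}. A rigid C*-tensor category $\cE$ is semisimple, has duals, and has a simple unit $\one$. We take $\cE$ to be strict and write tensor products of objects by juxtaposition. Fix a set $\Irr(\cE)\ni\one$ of representatives of the simple objects. Each $v\in\Irr(\cE)$ has a dual $\bar v\in\Irr(\cE)$, with a standard solution $R_v\in\cE(\one,\bar vv)$, $\bar R_v\in\cE(\one,v\bar v)$ of the conjugate equations. The multiplicity of a simple object $c$ in $ab$ is denoted by $N_{ab}^c$. By semisimplicity, composition gives a bijection
\begin{equation}\label{ss}
\bigoplus_{z\in\Irr(\cE)}\cE(z,y)\otimes\cE(x,z)\longrightarrow\cE(x,y)
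\end{equation}
for all objects $x,y$.

An equivalence of W*-categories is a fully faithful, essentially surjective linear $*$-functor. Such a functor is automatically isometric and normal. In a direct sum of W*-categories, the objects are families of objects and the morphisms are bounded families of morphisms.

\subsection{Free products}

A \emph{letter} is an element of $\Irr(\cC)\setminus\{\one\}$ or of $\Irr(\cD)\setminus\{\one\}$. A \emph{word} is a finite sequence of letters in which neighbors come from different factors. We identify a word with the tensor product of its letters, and the empty word with $\one$. The free product, which goes back to Bisch and Jones (\cite{BJ}), enters only through its defining property (see \cite{Y} and \cite[Section 1]{Va}):
\begin{itemize}
\item[(F)] $\cC*\cD$ is a rigid C*-tensor category containing $\cC$ and $\cD$ as full tensor subcategories, and the words form a complete set of pairwise non-isomorphic simple objects.
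\end{itemize}
We take $\Irr(\cC*\cD)$ to be the set of words.

\begin{rem}
For completeness we recall from \cite{GJR} why the model used there has these simple objects. Its objects are summands of strings of objects of $\cC$ and $\cD$. Morphisms between strings are spanned by non-crossing partitions, each block lying in one factor and carrying a morphism of that factor. Fusing neighbors from the same factor, decomposing and deleting units turns any string into a direct sum of words.

Now consider a partition between two words, with nonzero labels. It has no singleton, since no letter contains $\one$. Suppose that two points on the same edge share a block, and choose them as close together as possible. By alternation some point lies between them, and by minimality and non-crossing it is a singleton, which is absurd. Hence every block joins one bottom point to one top point, the two words coincide, and the morphism is a scalar.
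\end{rem}

\subsection{Annular representations}

We follow \cite[Sections 3 and 4]{GJ}. For objects $x,y$ of $\cE$, put
\[
\cA_{x,y}=\bigoplus_{v\in\Irr(\cE)}\cA^v_{x,y},\qquad \cA^v_{x,y}=\cE(vx,yv).
\]
These are the spaces of morphisms from $x$ to $y$ in a $*$-category. For $f\in\cA^u_{z,y}$ and $g\in\cA^v_{x,z}$, the product and the involution are
\begin{align}
f\cdot g&=\sum_{w\in\Irr(\cE)}\sum_s\,(1_y\otimes s^*)(f\otimes 1_v)(1_u\otimes g)(s\otimes 1_x),\label{prod}\\
g^\#&=(R_v^*\otimes 1_{x\bar v})(1_{\bar v}\otimes g^*\otimes 1_{\bar v})(1_{\bar vz}\otimes\bar R_v),\notag
\end{align}
where $s$ runs over a basis of $\cE(w,uv)$ consisting of isometries with orthogonal ranges. The spaces $\cA^\one_{x,y}=\cE(x,y)$ form a copy of the $*$-category $\cE$.

For $a\in\Irr(\cE)$ and any object $t$, the \emph{rotation}
\[
\rho_{a,t}=1_{ata}\in\cA^a_{ta,at}
\]
is unitary. Indeed $\rho_{a,t}^\#=R_a^*\otimes 1_t\otimes\bar R_a$. So only $s=R_a/\|R_a\|$ contributes to $\rho_{a,t}^\#\cdot\rho_{a,t}$, and only $s=\bar R_a/\|\bar R_a\|$ contributes to $\rho_{a,t}\cdot\rho_{a,t}^\#$. Both products are identities by the conjugate equations.

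For a set $\Gamma$ of objects, called \emph{weights}, let $\cA\Gamma$ be the full $*$-subcategory on $\Gamma$. We identify it with the \emph{annular algebra} $\bigoplus_{x,y\in\Gamma}\cA_{x,y}$. A non-degenerate $*$-representation $(\pi,H)$ of this algebra is a family of Hilbert spaces $(H_x)_{x\in\Gamma}$ with linear maps $\pi:\cA_{x,y}\to B(H_x,H_y)$ preserving products, adjoints and identities. An intertwiner is a bounded family of operators $T_x:H_x\to H'_x$ commuting with the action. This defines the W*-category $\Rep(\cA\Gamma)$. The \emph{tube algebra} $\cA\cE$ is the case $\Gamma=\Irr(\cE)$.

The corner $\cA_{\one,\one}$ is the fusion algebra. Its \emph{admissible} representations are those of the form $H_\one$ with $H\in\Rep(\cA\cE)$, and $\Rep_+(\cA\cE)$ consists of the $H$ with $H_\one=0$. We use one analytic fact: for each $f\in\cA\cE$, the supremum of $\|\pi(f)\|$ over all representations is finite (\cite[Section 4]{GJ}, \cite[Section 3.3]{PSV}). Thus $\cA\cE$ has a universal C*-algebra $A$ with the same representations, and $C^*_u(\cE)=pAp$ for the projection $p=1_\one$.

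For $H\in\Rep(\cA\cE)$, let $H^0=[ApH]$ be the subrepresentation generated by $H_\one=pH$, and let $H^+$ be its orthogonal complement. The next statement is Rieffel induction (\cite{R}), and holds for any projection in any C*-algebra.

\begin{prop}\label{split}
The functor $H\mapsto(H_\one,H^+)$ is an equivalence
\[
\Rep(\cA\cE)\cong\Rep(C^*_u(\cE))\oplus\Rep_+(\cA\cE).
\]
\end{prop}

\begin{proof}
We have $pH^+=0$. Intertwiners and their adjoints preserve the subspaces $H^0$, so they respect the decomposition $H=H^0\oplus H^+$. For $K\in\Rep(pAp)$, the representation $Ap\otimes_{pAp}K$ is generated by its weight $\one$ space $pAp\otimes_{pAp}K\cong K$. Conversely, $f\otimes\xi\mapsto f\xi$ is a natural unitary from $Ap\otimes_{pAp}pH$ onto $H^0$. Hence $(K,L)\mapsto(Ap\otimes_{pAp}K)\oplus L$ is an inverse functor.
\end{proof}

\section{The annular algebra of a free product}

From now on $\cE=\cC*\cD$. By fullness, $\cA\cC$ and $\cA\cD$ are $*$-subcategories of $\cA\cE$. Let $\V$ be the set of all words of positive even length, and let
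\[
\Lambda=\Irr(\cC)\cup\Irr(\cD)\cup\V
\]
be the set of \emph{cyclically reduced} words. Every other word has odd length at least $3$, so its first and last letters lie in the same factor. According to this factor, these words form two disjoint sets $\X_\cC$ and $\X_\cD$.

For $w=at\in\V$ with first letter $a$, put
\[
r(w)=ta,\qquad \rho_w=\rho_{a,t}\in\cA^a_{r(w),w}.
\]
Then $r$ is a permutation of $\V$, and $w$ and $r(w)$ begin in different factors.

\begin{lem}\label{restrict}
Restriction is an equivalence $\Rep(\cA\cE)\cong\Rep(\cA\Lambda)$.
\end{lem}

\begin{proof}
For each word $x$ we construct a finite column $S_x=(s_i)_i$, with $s_i\in\cA_{x,x_i}$ and $x_i\in\Lambda$, such that $S_x^\#\cdot S_x=1_x$. We use induction on length. For $x\in\Lambda$ take $S_x=1_x$. Otherwise $x=at$, where the letter $a$ and the last letter of $t$ lie in the same factor. Decomposing the product of these two letters gives words $y_j$ shorter than $x$ and morphisms $q_j\in\cE(ta,y_j)$ with $\sum_jq_j^*q_j=1_{ta}$. Stacking the columns $S_{y_j}\cdot q_j\cdot\rho_{a,t}^\#$ gives $S_x$.

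Send $f\in\cA_{x,y}$ to the matrix $S_y\cdot f\cdot S_x^\#$, whose entries lie in $\cA\Lambda$. This assignment preserves products and adjoints, and it fixes $\cA\Lambda$. So any $(\pi,K)\in\Rep(\cA\Lambda)$ extends to $\cA\cE$: let $H_x$ be the range of the projection $\pi(S_x\cdot S_x^\#)$ on $\bigoplus_iK_{x_i}$, and let $f$ act by $\pi(S_y\cdot f\cdot S_x^\#)$.

Now let $\pi,\pi'$ be representations of $\cA\cE$, and let $T$ intertwine their restrictions. An intertwiner extending $T$ must be given by
\[
T_x=\pi'(S_x)^*\Big(\bigoplus_iT_{x_i}\Big)\pi(S_x).
\]
These operators extend $T$ and have norm at most $\|T\|$. They satisfy $T_y\pi(f)=\pi'(f)T_x$ because $T$ intertwines the entries of $S_y\cdot f\cdot S_x^\#$.
\end{proof}

\subsection{Factorization into letters}

The first observation is the tube algebra form of the familiar rule for computing a half-braiding on a tensor product.

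\begin{lem}\label{factor}
Let $x$, $y$ and $a_n\cdots a_1$ be words, where $n\geq1$ and the $a_i$ are letters. Put $z_0=x$ and $z_n=y$. Multiplication is a bijection
\begin{equation}\label{paths}
\bigoplus_{z_1,\dots,z_{n-1}\in\Irr(\cE)}\cA^{a_n}_{z_{n-1},z_n}\otimes\cdots\otimes\cA^{a_1}_{z_0,z_1}\longrightarrow\cA^{a_n\cdots a_1}_{x,y}.
\end{equation}
\end{lem}

\begin{proof}
By induction, it is enough to show that $\bigoplus_z\cA^u_{z,y}\otimes\cA^v_{x,z}\to\cA^{uv}_{x,y}$ is bijective when $u$, $v$ and $uv$ are words. In this case \eqref{prod} reads $f\cdot g=(f\otimes1_v)(1_u\otimes g)$. Frobenius reciprocity gives bijections
\begin{align*}
\cA^u_{z,y}&\to\cE(z,\bar uyu),& f&\mapsto \hat f=(1_{\bar u}\otimes f)(R_u\otimes1_z),\\
\cA^v_{x,z}&\to\cE(vx\bar v,z),& g&\mapsto \check g=(1_z\otimes\bar R_v^*)(g\otimes1_{\bar v}).
\end{align*}
Bending both strands in the same way identifies $\cA^{uv}_{x,y}$ with $\cE(vx\bar v,\bar uyu)$, and takes $f\cdot g$ to $\hat f\check g$. The map in question is therefore an instance of \eqref{ss}.
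\end{proof}

The next lemma is the only computation of morphism spaces in the proof.

\begin{lem}\label{step}
Let $a$ be a letter of $\cC$, and let $x,y$ be words outside $\X_\cC$ with $\cA^a_{x,y}\neq0$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $x,y\in\Irr(\cC)$, and $\cA^a_{x,y}=\cA\cC^a_{x,y}$;
\item[(ii)] $y\in\V$ begins with $a$, $x=r(y)$, and $\cA^a_{x,y}=\C\rho_y$;
\item[(iii)] $x\in\V$ begins with $\bar a$, $y=r(x)$, and $\cA^a_{x,y}=\C\rho_x^\#$.
\end{enumerate}
In particular $x,y\in\Lambda$. The roles of $\cC$ and $\cD$ may be exchanged.
\end{lem}

\begin{proof}
The dimension of $\cA^a_{x,y}$ is the multiplicity of $y$ in $ax\bar a$. If $x\in\Irr(\cC)$, then $ax\bar a$ lies in $\cC$, and (i) holds. Otherwise write $x=btc$, where $t$ is a word beginning and ending in $\cD$, and $b,c\in\Irr(\cC)$ are allowed to be $\one$. Then
\[
ax\bar a\cong\bigoplus_{b',c'\in\Irr(\cC)}N_{ab}^{b'}\,N_{c\bar a}^{c'}\;b'tc',
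\]
and the $b'tc'$ are distinct words. So $y=b'tc'$ for a pair with nonzero coefficient. Since $x,y\notin\X_\cC$, one of $b,c$ equals $\one$, and so does one of $b',c'$.

If $b=\one$, then $b'=a$, hence $c'=\one$, hence $c=a$. Thus $x=ta$ and $y=at$, with multiplicity one, which is (ii). If $c=\one$, then $c'=\bar a$, hence $b'=\one$, hence $b=\bar a$. Thus $x=\bar at$ and $y=t\bar a$, with multiplicity one, which is (iii).
\end{proof}

\begin{cor}\label{pingpong}
If $x,y\in\Lambda$, then in every nonzero summand of \eqref{paths} all the $z_i$ lie in $\Lambda$.
\end{cor}

\begin{proof}
Let $\X_i$ be $\X_\cC$ or $\X_\cD$, according to the factor containing $a_i$. By Lemma \ref{step}, either $z_{i-1}$ and $z_i$ both lie in $\Lambda$, or one of them lies in $\X_i$. So if $i$ is the first index with $z_i\notin\Lambda$, then $z_i\in\X_i$. As the letters alternate, $z_i$ lies in neither $\Lambda$ nor $\X_{i+1}$, which forces $z_{i+1}\in\X_{i+1}$. Repeating this step gives $y=z_n\in\X_n$, a contradiction.
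\end{proof}

\subsection{Generators and relations}

Let $\cF$ be the $\C$-linear $*$-category with object set $\Lambda$ generated by
\begin{itemize}
\item the $*$-category $\cA\cC$, on the objects $\Irr(\cC)$;
\item the $*$-category $\cA\cD$, on the objects $\Irr(\cD)$;
\item a unitary $\sigma_w:r(w)\to w$ for each $w\in\V$.
\end{itemize}
The identities of $\cA\cC$ and $\cA\cD$ are identities of $\cF$, so these two categories share the object $\one$ and its identity. No other relation is imposed.

\begin{prop}\label{pres}
The $*$-functor $\Phi:\cF\to\cA\Lambda$ given by the inclusions of $\cA\cC$ and $\cA\cD$ and by $\sigma_w\mapsto\rho_w$ is an isomorphism.
\end{prop}

\begin{proof}
By a \emph{$\cC$-generator} we mean an element of some $\cA\cC^a_{x,y}$ with $a\neq\one$, or a scalar multiple of $\sigma_w$ or $\sigma_w^\#$ with $w$ beginning in $\cC$. Define $\cD$-generators likewise. For a letter $a$ and $x,y\in\Lambda$, Lemma \ref{step} gives a linear map $f\mapsto\tilde f$ from $\cA^a_{x,y}$ to $\cF(x,y)$ with $\Phi(\tilde f)=f$. It is the canonical map in case (i), and it replaces $\rho$ by $\sigma$ in cases (ii) and (iii). Every $\cC$-generator arises in this way from a letter of $\cC$, and every $\cD$-generator from a letter of $\cD$.

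Fix $x,y\in\Lambda$. The space $\cA^\one_{x,y}$ is $\C1_x$ if $x=y$, and zero otherwise. The other summands of $\cA_{x,y}$ are described by Lemma \ref{factor} and Corollary \ref{pingpong}. Hence there is a well defined linear map $\Psi:\cA_{x,y}\to\cF(x,y)$ which preserves the identity when $x=y$ and satisfies
\[
\Psi(f_n\cdots f_1)=\tilde f_n\cdots\tilde f_1
\]
whenever $a_n\cdots a_1$ is a word, $f_i\in\cA^{a_i}_{z_{i-1},z_i}$ and all $z_i\in\Lambda$. Clearly $\Phi\Psi=\mathrm{id}$, so it remains to see that $\Psi$ is onto.

Consider a composable product of two $\cC$-generators. It is either a product in $\cA\cC$, or a multiple of $\sigma_w\sigma_w^\#$ or $\sigma_w^\#\sigma_w$. No other product of the $\sigma$'s is composable, because $r$ is injective and takes words beginning in $\cC$ to words beginning in $\cD$. In each case the product is a linear combination of $\cC$-generators and identities. The same is true for $\cD$. By induction on the number of factors, $\cF$ is spanned by identities and by products in which $\cC$-generators and $\cD$-generators alternate. All of these lie in the range of $\Psi$.
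\end{proof}

\section{Representations of the annular algebra}

No generator of $\cF$ connects $\V$ with the rest of $\Lambda$. Lemma \ref{restrict} and Proposition \ref{pres} therefore give
\begin{equation}\label{PQ}
\Rep(\cA(\cC*\cD))\cong\mathcal P\oplus\mathcal Q,
\end{equation}
where $\mathcal P$ and $\mathcal Q$ are the following categories.
\begin{itemize}
\item An object of $\mathcal P$ is a pair $H\in\Rep(\cA\cC)$, $K\in\Rep(\cA\cD)$ with $H_\one=K_\one$ as Hilbert spaces. A morphism is a pair of intertwiners that agree on this space.
\item An object of $\mathcal Q$ is a family of Hilbert spaces $(H_w)_{w\in\V}$ with arbitrary unitaries $U_w:H_{r(w)}\to H_w$. A morphism is a bounded family of operators intertwining these unitaries.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $\mathcal P$. By the universal property of the unital full free product, a representation of $C^*_u(\cC)*C^*_u(\cD)$ is a Hilbert space with a unital representation of each factor. An intertwiner is an operator that intertwines both. So $(H,K)\mapsto(H_\one,H^+,K^+)$ is a $*$-functor
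\[
\mathcal P\longrightarrow\Rep(C^*_u(\cC)*C^*_u(\cD))\oplus\Rep_+(\cA\cC)\oplus\Rep_+(\cA\cD).
\]
Apply Proposition \ref{split} to $\cC$ and to $\cD$. A morphism $(S,T)$ of $\mathcal P$ is then the same as a quadruple of intertwiners $(S_\one,S^+,T_\one,T^+)$ with $S_\one=T_\one$, so the functor is fully faithful. Given an object $(L,M,N)$ of the target, the same proposition provides $H$ and $K$ with unitary equivalences $(H_\one,H^+)\cong(L,M)$ and $(K_\one,K^+)\cong(L,N)$. Transporting the actions along these unitaries, we may assume that $H_\one=L=K_\one$. So the functor is essentially surjective.

The category $\mathcal Q$ is a direct sum over the orbits of $r$. Every orbit meets $\W$, and two elements of $\W$ lie in the same orbit exactly when they have the form $uv$ and $vu$. Thus the orbits are indexed by $\W_0$. Consider an orbit $\{w,r(w),\dots,r^{m-1}(w)\}$ of size $m$. For $0<k<m$, identify $H_{r^k(w)}$ with $H_w$ by means of $U_wU_{r(w)}\cdots U_{r^{k-1}(w)}$. The first $m-1$ unitaries become identities, and the last becomes
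\[
U=U_wU_{r(w)}\cdots U_{r^{m-1}(w)},
\]
which can be any unitary on $H_w$. A morphism becomes a single operator intertwining the unitaries $U$. Each orbit therefore contributes one copy of $\Rep(\Z)$, and $\mathcal Q\cong\Rep(\Z)^{\oplus\W_0}$. With \eqref{PQ}, this proves the theorem.
\end{proof}

The following statement is a step in the original proof (\cite[Proposition 4.3]{GJR}). Here it is a consequence.

\begin{cor}
$C^*_u(\cC*\cD)\cong C^*_u(\cC)*C^*_u(\cD)$.
\end{cor}

\begin{proof}
By (F), the fusion algebra of $\cC*\cD$ is the algebraic free product of those of $\cC$ and $\cD$. It therefore maps onto a dense $*$-subalgebra of $C^*_u(\cC)*C^*_u(\cD)$. The first component of our equivalence is $H\mapsto H_\one$, so the admissible representations are exactly the pullbacks of representations of this C*-algebra. Hence the two completions agree.
\end{proof}

\section{An example}

\begin{ex}[Group categories]
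Let $\cC$ and $\cD$ be the categories of finite dimensional Hilbert spaces graded by groups $G_1$ and $G_2$. The words are the elements of $G_1*G_2$. The space $\cA^v_{x,y}$ is one dimensional if $y=vxv^{-1}$, and zero otherwise, so the tube algebra is the algebra of the conjugation groupoid.

Lemma \ref{factor} says that one can conjugate one letter at a time. Corollary \ref{pingpong} says that if both ends of this process are cyclically reduced, then so is every intermediate word. Proposition \ref{pres} then gives the classical list of centralizers. The identity has centralizer $G_1*G_2$, and a non-identity element of $G_i$ has the same centralizer as in $G_i$. For $w\in\V$ with an orbit of size $m$, the centralizer is infinite cyclic, generated by one trip around the orbit. This generator is the word formed by the first $m$ letters of $w$, which is the shortest word having $w$ as a positive power.
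\end{ex}

\begin{thebibliography}{GJR}

\bibitem[BJ]{BJ} D. Bisch and V. Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. 128 (1997), 89--157.

\bibitem[GJ]{GJ} S. K. Ghosh and C. Jones, \emph{Annular representation theory for rigid C*-tensor categories}, J. Funct. Anal. 270 (2016), 1537--1584.

\bibitem[GJR]{GJR} S. K. Ghosh, C. Jones and B. M. Reddy, \emph{Annular representations of free product categories}, J. Noncommut. Geom. 14 (2020), 223--250. Our references are to arXiv:1803.06817.

\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem[NY]{NY} S. Neshveyev and M. Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. 345 (2016), 385--434.

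\bibitem[O]{O} A. Ocneanu, \emph{Chirality for operator algebras}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994, 39--63.

\bibitem[PSV]{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, \emph{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int. Math. Res. Not. (2018), 2241--2331.

\bibitem[PV]{PV} S. Popa and S. Vaes, \emph{Representation theory for subfactors, $\lambda$-lattices and C*-tensor categories}, Comm. Math. Phys. 340 (2015), 1239--1280.

\bibitem[R]{R} M. A. Rieffel, \emph{Induced representations of C*-algebras}, Adv. Math. 13 (1974), 176--257.

\bibitem[S]{S} N. Safonkin, \emph{Trace radicals and cocenters of free products}, arXiv:2607.24697.

\bibitem[Va]{Va} M. Valvekens, \emph{Some remarks on free products of rigid C*-2-categories}, arXiv:2008.12994.

\bibitem[Y]{Y} S. Yamagami, \emph{Free products of semisimple tensor categories}, arXiv:math/0106214.

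\end{thebibliography}

\end{document}
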